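\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ka}{\kappa}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Dv}{\mathcal D_{\rm vis}}
\newcommand{\Dd}{\mathcal D_{\rm drag}}
\newcommand{\Db}{\mathcal D_{\rm BD}}
\newcommand{\ue}{u_\e^\e}

\title[Global regularity and relaxation]{Global regularity and relaxation for a two-dimensional compressible kinetic--fluid system with degenerate viscosity and large data}
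\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the compressible Navier--Stokes equations on $\T^2$ with shear viscosity $\sqrt\rho$ and no bulk viscosity, either alone or coupled to a Vlasov or Vlasov--Fokker--Planck equation. The pressure is an arbitrary increasing function on any prescribed compact range of densities. It must have a cold component near vacuum and grow at most logarithmically at infinity. We prove that every smooth datum with positive density, of any size and with no symmetry, generates a unique global smooth solution. This holds for the locally averaged Brinkman force of Choi and Shvydkoy and, if the cold component is strong enough, for the pointwise Brinkman force. For the averaged force and a class of pressures containing the Chaplygin gas, the density stays between two positive constants for all time and converges uniformly, at an exponential rate. The proof recovers the viscous stress from its divergence, and bounds the maximal strain by the Bresch--Desjardins dissipation times a single logarithm of the density gradient. The pure power law $p=\rho^\gamma$ is not covered.
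\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A thin spray is commonly modeled by a kinetic equation for the droplets and the Navier--Stokes equations for the gas, the two being linked by drag. For a compressible gas in more than one space dimension, the large-data theory of such models is a theory of weak solutions. The obstacle is already present in the fluid equations. When the viscosities depend on the density and satisfy the Bresch--Desjardins (BD) relation, one controls a gradient of the density in $L^2$. This gives pointwise bounds on the density in one dimension, but just fails to do so in two.

Choi and Shvydkoy \cite{CS} recently studied a kinetic--fluid system of this type. In two dimensions, with shear viscosity $\sqrt\rho$ and pressure $\rho^{3/2}$, they constructed weak solutions and proved exponential relaxation, using a Muckenhoupt condition as a substitute for the missing pointwise bounds. In this paper we keep their viscosity and show that, for pressure laws with suitable behavior at extreme densities, the pointwise bounds do hold and no singularity ever forms.

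\subsection{The kinetic--fluid models}

Let $\T^2=\R^2/\mathbb Z^2$ and $\sigma\ge0$. The unknowns are the particle distribution $f(t,x,v)\ge0$ and the density and velocity $(\rho,u)$ of the fluid. The viscous stress is
\[
S:=2\sqrt\rho\,D^0u,\qquad D^0u:=\tfrac12(\n u+\n u^{\mathsf T})-\tfrac12(\n\cdot u)\mathbb I .
\]
Thus the viscosity coefficients are $\nu=\sqrt\rho$ and $\lambda=-\sqrt\rho$. Up to a constant factor, this is the only pair which satisfies both the BD relation $\lambda=2(\rho\nu'-\nu)$ and the two-dimensional Stokes relation $\nu+\lambda=0$.

Fix an even, strictly positive $\theta_\e\in C^\infty(\T^2)$ of integral one. Put $g_\e:=\theta_\e*g$ and $\ue:=(\rho u)_\e/\rho_\e$. The system of \cite{CS} is
\begin{equation}\label{avg}
\begin{aligned}
&\pa_tf+v\cdot\n f=\rho_\e\n_v\cdot\big(\sigma\n_vf+(v-\ue)f\big),\qquad \pa_t\rho+\n\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\n\cdot(\rho u\otimes u)+\n p(\rho)=\n\cdot S+\rho F_\e,\qquad F:=\int_{\R^2}(v-\ue)f\,{\rm d}v .
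\end{aligned}
\end{equation}
We also treat the classical pointwise coupling with constant friction coefficient:
\begin{equation}\label{ptw}
\begin{aligned}
&\pa_tf+v\cdot\n f=\n_v\cdot\big(\sigma\n_vf+(v-u)f\big),\qquad \pa_t\rho+\n\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\n\cdot(\rho u\otimes u)+\n p(\rho)=\n\cdot S+F,\qquad F:=\int_{\R^2}(v-u)f\,{\rm d}v .
\end{aligned}
\end{equation}

The pressure $p\in C^\infty(0,\infty)$ is normalized by $p(1)=0$. We assume that, for some $k\ge\frac12$ and $A\ge1$,
\begin{equation}\label{P}
A^{-1}\rho^{-k}\le\rho p'(\rho)\le A\rho^{-k}\quad\text{for }\rho\le1,\qquad 0<\rho p'(\rho)\le A\quad\text{for }\rho\ge1 .
\end{equation}
The first condition is a cold pressure in the sense of \cite{BD07}. For the large-time behavior we assume in addition that
\begin{equation}\label{PP}
\rho p'(\rho)\le A\rho^{-1/2}\quad\text{for }\rho\ge1 .
\end{equation}
The generalized Chaplygin laws $p=1-\rho^{-k}$ with $k\ge\frac12$ satisfy both conditions, and $p=1+\log\rho-\rho^{-k}$ satisfies \eqref{P}. Any smooth law with $p'>0$ on a compact interval of $(0,\infty)$ extends, up to an additive constant, to one satisfying both conditions with any prescribed $k$.

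The initial data satisfy
\begin{equation}\label{data}
\rho_0,u_0\in C^\infty(\T^2),\quad \rho_0>0,\quad 0\le f_0\in C_c^\infty(\T^2\times\R^2),\quad \int\rho_0=\iint f_0=1 .
\end{equation}
A solution is called \emph{smooth} if $f,\rho,u$ are $C^\infty$, $\rho>0$, and all the norms
\[
\|f\|_{H^s_c}^2:=\sum_{|\alpha|\le s}\big\|e^{c\langle v\rangle}\pa_{x,v}^\alpha f\big\|_{L^2}^2,\qquad s\in\mathbb N,\ c>0,
\]
are locally bounded in time.

\subsection{Main results}

\subsubsection{Global regularity and relaxation}

\begin{theorem}[Global smooth solutions]\label{T1}
Let $\sigma\ge0$ and assume \eqref{P}. For all data satisfying \eqref{data}, system \eqref{avg} has a unique smooth solution on $[0,\infty)$.
\end{theorem}

For $\sigma>0$ let $\mu(v):=(2\pi\sigma)^{-1}e^{-|v|^2/2\sigma}$. Set $v_\infty:=\frac12\big(\iint vf_0+\int\rho_0u_0\big)$.

\begin{theorem}[Uniform bounds and exponential relaxation]\label{T2}
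Assume also \eqref{PP}. Then the solution of Theorem \ref{T1} satisfies
\[
0<\inf_{[0,\infty)\times\T^2}\rho\le\sup_{[0,\infty)\times\T^2}\rho<\infty .
\]
Moreover, for every $q<\infty$ there are $C,\omega>0$ such that, for all $t\ge0$,
\[
\|\rho-1\|_{L^\infty}+\|\n\rho\|_{L^2}+\|u-v_\infty\|_{W^{1,q}}\le Ce^{-\omega t}
\]
and
\[
\iint|v-v_\infty|^2f\le Ce^{-\omega t}\quad\text{if }\sigma=0,\qquad
\iint f\log\frac{f}{\mu(v-v_\infty)}\le Ce^{-\omega t}\quad\text{if }\sigma>0 .
\]
\end{theorem}

\begin{remark}[The fluid alone]
The proofs remain valid when all kinetic terms are deleted. Theorems \ref{T1} and \ref{T2} therefore hold for the compressible Navier--Stokes equations
\[
\pa_t\rho+\n\cdot(\rho u)=0,\qquad \pa_t(\rho u)+\n\cdot(\rho u\otimes u)+\n p(\rho)=\n\cdot(2\sqrt\rho\,D^0u),
\]
with $v_\infty=\int\rho_0u_0$. We know of no earlier global regularity theorem for BD viscosities in several dimensions which allows arbitrary smooth data and uses neither symmetry nor capillarity.
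\end{remark}

\subsubsection{Removing the averaging}

\begin{theorem}[Pointwise Brinkman force]\label{T3}
Let $\sigma\ge0$ and assume \eqref{P} with $k\ge\frac52$. For all data satisfying \eqref{data}, system \eqref{ptw} has a unique smooth solution on $[0,\infty)$.
\end{theorem}

\begin{remark}[What is not proved]
The law $p=\rho^\gamma$ of \cite{CS} can be kept on an arbitrarily large compact range of densities, but not on all of $(0,\infty)$. Both halves of \eqref{P} are needed in Lemma \ref{L:strain}, and we do not know whether solutions stay smooth without them. We make no claim about the large-time behavior of \eqref{ptw}, or about a pointwise force with friction coefficient $\rho$.
\end{remark}

\subsection{Related works}

The classical large-data regularity theorem for two-dimensional compressible flow is due to Vaigant and Kazhikhov \cite{VK}. There the shear viscosity is constant, and a bulk viscosity $\rho^\beta$ with $\beta>3$ prevents concentration. The exponent was lowered to $\beta>\frac43$ in \cite{HL}, and the growth condition has been relaxed further in \cite{FHL,FJLL,LLY}. Danchin and Mucha \cite{DM} use a large constant bulk viscosity instead. All these results rest on the bulk viscosity, which vanishes in our setting.

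The BD entropy was discovered in \cite{BD03} and combined with a cold pressure in \cite{BD07}. It yields global weak solutions in two and three dimensions \cite{BVY,LX,VY}, and global strong solutions in one dimension \cite{MV08}. Large classical solutions in several dimensions have been obtained under spherical or axial symmetry \cite{CZZ,HLM,HMZ,Lei}, or in the presence of capillarity \cite{HMZ2}. The closest of these results is that of K.~Li \cite{Li}, who treats planar radial flows with viscosity exponents in $[\frac12,1]$. In three dimensions, smooth solutions with degenerate viscosities can implode \cite{CLZ}.

For compressible kinetic--fluid systems with pointwise drag, weak solutions were constructed in \cite{MV07}. Global strong solutions are known in one dimension \cite{LS1,LS2} and near equilibrium \cite{CKL,LMW,LNW}. For the averaged force, the closest work is \cite{CS}. From it we take the model, the combination of the free energy with the BD entropy, and the observation that $\log\rho\in H^1(\T^2)$ makes $\sqrt\rho$ a Muckenhoupt weight.

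\subsection{Difficulties and strategy of the proof}

The BD entropy bounds $\n\log\rho$ in $L^2$. This bound is scale invariant, and it only gives $\|\log\rho\|_{L^\infty}\lesssim\sqrt N$, where $N$ is the logarithm of a subcritical norm of $\n\rho$. Any estimate which loses a power of $\sup\rho$ or $\sup\rho^{-1}$ thus loses a factor $e^{C\sqrt N}$, which is too much for a Gr\"onwall argument. The proof avoids every such loss.

\subsubsection{The stress and its divergence}
A trace-free symmetric $2\times2$ field is determined by its divergence, up to a constant, through a Cauchy--Riemann system. The momentum equation therefore expresses $S$ in terms of the acceleration and the pressure, by operators which do not involve the viscosity. This replaces the effective viscous flux in estimates of the type introduced by Hoff \cite{Hoff} and Desjardins \cite{Des}. For $\nu=\sqrt\rho$ the cubic term in these estimates is invariant under multiplication of the density by a constant. A covering argument then bounds it exactly as for the incompressible equations (Lemma \ref{L:GN}).

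\subsubsection{The strain and the BD dissipation}
We measure the regularity of the density by $W^4=\int\rho|\n\rho^{-1/2}|^4$. Rigid rotations and uniform dilations leave this quantity unchanged, so its growth is governed by $\|D^0u\|_{L^\infty}$ rather than $\|\n u\|_{L^\infty}$. The strain is the product of $\rho^{-1/2}$ and the stress. We estimate the two factors by the Brezis--Gallou\"et--Wainger inequality \cite{BG,BW}, using the BD \emph{dissipation} $\Db$ in place of the BD energy. Under \eqref{P} the two exponents add up to exactly one. For $N=\log(e+W^4)$ we obtain
\[
N'\le C(1+\Db)N+\text{a locally integrable function}.
\]
Since $\Db$ is integrable in time, $N$ stays finite.

\subsubsection{Relaxation}
Under \eqref{PP} the same inequality gives $N\lesssim1+t$. Since $1/t$ is not integrable, there are late times at which $\Db N$ is small. At such times the density is uniformly close to $1$, and a continuity argument keeps it there. For $\sigma>0$ the particle entropy is handled by duality and hypercontractivity, in the spirit of the space-time logarithmic Sobolev inequality of Li and Lu \cite{LL}.

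\subsection{Organization of the paper}
Section \ref{S2} contains the entropy bounds and the weighted inequalities. The velocity is estimated in Section \ref{S3}. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively.

\section{Entropy bounds and weighted estimates}\label{S2}

\subsection{Local solutions and notation}

Throughout the paper,
\[
\ell:=\log\rho,\qquad \ka:=\rho^{-1/2},\qquad a:=\sqrt\rho\,p'(\rho),\qquad D_t:=\pa_t+u\cdot\n,\qquad \dot u:=D_tu .
\]
We write $\|\cdot\|_q$ for the $L^q(\T^2)$ norm, $\|g\|_{q,\beta}^q:=\int\rho^\beta|g|^q$, and $\bar g:=\int g$. Our conventions are $(\n u)_{ij}=\pa_ju_i$ and $(\n\cdot M)_i=\pa_jM_{ij}$. The force on the fluid is denoted by $\rho G$, so $G=F_\e$ in \eqref{avg} and $G=F/\rho$ in \eqref{ptw}.

We use the standard local theory for symmetric hyperbolic--parabolic systems \cite{Kaw,MN}, the kinetic equation being solved as a linear equation at each step of the iteration. It provides a unique maximal smooth solution on an interval $[0,T^*)$. If $T^*<\infty$, then one of the norms $\|\ell\|_{H^s}$, $\|u\|_{H^s}$, $\|f\|_{H^s_c}$ is unbounded on $[0,T^*)$. The masses and the total momentum are conserved.

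In Sections \ref{S2}--\ref{S5} we work with the maximal solution of \eqref{avg}. Constants may depend on $p$, $\sigma$, $\theta_\e$, the data and the exponents involved. They do not depend on time unless we say so.

\subsection{Free energy and Bresch--Desjardins entropy}

Let $\pi(r):=r\int_1^rp(s)s^{-2}\,{\rm d}s\ge0$, and introduce the effective velocity
\[
w:=u-2\n\ka,\qquad\text{so that}\quad \sqrt\rho\,(w-u)=\n\ell .
\]
Put $H:=\sigma\iint f\log(f/\mu)$ if $\sigma>0$, and $H:=\frac12\iint|v|^2f$ if $\sigma=0$. With $J:=\sigma\n_vf+(v-\ue)f$, define
\begin{gather*}
\cE:=H+\int\Big(\frac12\rho|u|^2+\pi(\rho)\Big),\qquad \cE_{\rm BD}:=H+\int\Big(\frac12\rho|w|^2+\pi(\rho)\Big),\\
\Dv:=2\int\sqrt\rho\,|D^0u|^2,\qquad \Dd:=\iint\rho_\e\frac{|J|^2}f,\qquad \Db:=\int a|\n\ell|^2,
\end{gather*}
and $\cD:=\Dv+\Dd+\Db$.

The continuity equation gives $\pa_t\sqrt\rho+\n\cdot(\sqrt\rho\,u)=\frac12\sqrt\rho\,\n\cdot u$. Adding twice its gradient to the momentum equation, we find
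\[
\rho D_tw+\n p=\n\cdot\big(\sqrt\rho\,(\n u-\n u^{\mathsf T})\big)+\rho G .
\]
We test the momentum equation with $u$ and this equation with $w$. Since $\n w$ and $\n u$ have the same antisymmetric part, we obtain
\begin{align}
\ddt\int\Big(\frac12\rho|u|^2+\pi(\rho)\Big)+\Dv&=\int\rho u\cdot G,\label{en}\\
\ddt\int\Big(\frac12\rho|w|^2+\pi(\rho)\Big)+\Db&\le\int\rho w\cdot G .\label{bd}
\end{align}
The kinetic equation and the symmetry of $\theta_\e$ give, as in \cite[Section 2.2]{CS},
\begin{equation}\label{kin}
H'+\Dd=-\int\rho u\cdot F_\e .
\end{equation}

\begin{lemma}\label{L:b}
The function $b:=\min\{\sqrt\rho,2\}$ satisfies
\[
\|\n b\|_2^2\le C\Db,\qquad |\{\rho>4\}|\le C\Db^2,\qquad \|\sqrt\rho-\bar b\|_1\le C\Db^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{P}, $a$ is bounded below on $\{\rho\le4\}$, which gives the first bound. The set $\{\rho\le2\}$ has measure at least $\frac12$. Hence
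\[
|\{\rho>4\}|\le C\iint|b(x)-b(y)|^4\,{\rm d}x{\rm d}y\le C\|\n b\|_2^4 .
\]
Finally, $\|\sqrt\rho-b\|_1\le|\{\rho>4\}|^{1/2}\le C\min\{1,\Db\}\le C\Db^{1/2}$, and Poincar\'e's inequality bounds $b-\bar b$.
\end{proof}

\begin{proposition}\label{P:ent}
We have $\cE'=-\Dv-\Dd$. There are $\eta,c>0$ such that $\cE_\eta:=\cE+\eta\cE_{\rm BD}$ satisfies
\begin{equation}\label{comb}
\cE_\eta'+c\cD\le0 .
\end{equation}
Consequently, for every $j$,
\begin{equation}\label{basic}
\sup_{t<T^*}\big(\|\sqrt\rho\,u\|_2+\|\n\ell\|_2+\|F_\e\|_{C^j}\big)+\int_0^{T^*}\cD\,{\rm d}t\le C .
\end{equation}
\end{proposition}

\begin{proof}
The first identity is the sum of \eqref{en} and \eqref{kin}. Since $F=\int J\,{\rm d}v$ and $\rho_\e\ge\min\theta_\e>0$, we have $\|F_\e\|_{C^1}\le C\|F\|_1\le C\Dd^{1/2}$. By \eqref{bd}, \eqref{kin} and Lemma \ref{L:b},
\[
\cE_{\rm BD}'+\Db\le2\int\n\sqrt\rho\cdot F_\e=-2\int(\sqrt\rho-\bar b)\,\n\cdot F_\e\le\frac12\Db+C\Dd .
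\]
This gives \eqref{comb} for small $\eta$. Note that $\cE_\eta$ is comparable to $\cE+\|\n\ell\|_2^2$. Finally, $\iint|v|^2f\le C(1+H)$ and $\|\ue\|_\infty\le C\|\rho u\|_1$, so $\|F\|_1$ is bounded.
\end{proof}

\subsection{Weighted estimates}

We regard functions on $\T^2$ as periodic functions on $\R^2$, and denote by $\langle g\rangle_B$ the average of $g$ over a ball $B$.

\begin{lemma}\label{L:w}
Suppose that $\int\rho=1$ and $\|\n\ell\|_2\le M$. Let $\beta\in\R$ and $1<q<\infty$. The following bounds hold with constants depending only on $M,\beta,q$.
\begin{enumerate}
\item[(i)] $\int\rho^\beta\le C$, and $\langle\rho^\beta\rangle_B\le Ce^{\beta\langle\ell\rangle_B}$ for every ball $B$ of radius at most $1$.
\item[(ii)] For every vector field $y$ and every trace-free symmetric field $R$,
\begin{equation}\label{cz}
\|\n y\|_{q,\beta}\le C\|D^0y\|_{q,\beta},\quad \|\n^2y\|_{q,\beta}\le C\|\n D^0y\|_{q,\beta},\quad \|\n R\|_{q,\beta}\le C\|\n\cdot R\|_{q,\beta}.
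\end{equation}
\item[(iii)] $\|y-\bar y\|_q\le C\|D^0y\|_{2,1/2}$ and $|\bar y|\le C\|\sqrt\rho\,y\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Trudinger's inequality \cite{Tru} is scale invariant in two dimensions. It gives $\langle e^{|\beta(\ell-\langle\ell\rangle_B)|}\rangle_B\le C$ on balls of radius at most $1$, and likewise on $\T^2$. Together with $\int e^\ell=1$, it also bounds $|\bar\ell|$. This proves (i); compare \cite[Section 3.3]{CS}.

By (i), $\rho^\beta$ is a Muckenhoupt $A_q$ weight with bounded characteristic. The operators $\pa_i\pa_j\Delta^{-1}$ are therefore bounded for $\|\cdot\|_{q,\beta}$, by the periodic form of the weighted Calder\'on--Zygmund theorem \cite{CF}. Now (ii) follows from two identities which are special to two dimensions:
\begin{equation}\label{CR}
\Delta y=\n\cdot(2D^0y),\qquad \Delta R=2D^0(\n\cdot R).
\end{equation}
To check the second, write $R=\left(\begin{smallmatrix}R_1&R_2\\R_2&-R_1\end{smallmatrix}\right)$ and $h=\n\cdot R$. Then $\Delta R_1=\pa_1h_1-\pa_2h_2$ and $\Delta R_2=\pa_2h_1+\pa_1h_2$.

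By H\"older's inequality, (i) and (ii), we have $\|\n y\|_r\le C\|D^0y\|_{2,1/2}$ for every $r<2$. The Sobolev inequality gives the first bound in (iii). The second is $\|y\|_1\le\|\ka\|_2\|\sqrt\rho\,y\|_2$.
\end{proof}

By \eqref{basic}, Lemma \ref{L:w} applies uniformly in time. In particular $p(\rho)$, $\rho p'(\rho)$ and all powers of $\rho$ are bounded in every $L^q$ with $q<\infty$. We use this without further comment.

\section{Estimates for the velocity}\label{S3}

\subsection{Splitting of the stress}

Set
\[
z:=\dot u-G,\qquad \Sigma:=S-p\mathbb I,\qquad X:=\int\sqrt\rho\,|D^0u|^2=\frac14\int\ka|S|^2,\qquad Y:=\int\rho|z|^2 .
\]
The momentum equation reads $\rho z=\n\cdot\Sigma$. We split the stress as
\[
S=P+R,\qquad P:=2D^0\n\Delta^{-1}(p-\bar p).
\]
Both parts are trace-free and symmetric. By \eqref{CR}, $\n\cdot P=\n p$, and hence $\n\cdot R=\rho z$. For $1<q<\infty$ we therefore have
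\begin{equation}\label{PR}
\|P\|_q\le C,\qquad \|\n P\|_q\le C\|\n p\|_q,\qquad \int\ka|R|^2\le C(1+X),\qquad \int\ka^2|\n R|^2\le CY .
\end{equation}
The last bound is \eqref{cz} with $\beta=-1$. It follows that $\|R\|_{W^{1,r}}^2\le C(1+X+Y)$ for every $r<2$. Since $2D^0u=\ka S$, we conclude that
\begin{equation}\label{Lq}
\|S\|_q^2+\|\n u\|_q^2\le C(1+X+Y)\qquad\text{for every }q<\infty .
\end{equation}

\subsection{A critical interpolation inequality}

\begin{lemma}\label{L:GN}
Under the assumptions of Lemma \ref{L:w}, every smooth matrix field $R$ satisfies
\[
\int\ka^2|R|^3\le C\int\ka|R|^2\,\Big(\int\ka^2|\n R|^2+\int\ka|R|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For a ball $B$ of radius $r\le1$, put
\[
\ka_B:=e^{-\langle\ell\rangle_B/2},\qquad X_B:=\int_B\ka|R|^2,\qquad Y_B:=\int_B\ka^2|\n R|^2 .
\]
By the Sobolev--Poincar\'e inequality, H\"older's inequality and Lemma \ref{L:w}(i),
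\[
\langle|R|^4\rangle_B^{1/4}\le C\langle|R|\rangle_B+Cr\langle|\n R|^{4/3}\rangle_B^{3/4}\le Cr^{-1}\ka_B^{-1/2}X_B^{1/2}+C\ka_B^{-1}Y_B^{1/2}.
\]
Hence
\begin{equation}\label{loc}
\int_B\ka^2|R|^3\le|B|\,\langle\ka^8\rangle_B^{1/4}\langle|R|^4\rangle_B^{3/4}\le Cr^{-1}\ka_B^{1/2}X_B^{3/2}+Cr^2\ka_B^{-1}Y_B^{3/2}.
\end{equation}
Call $B$ \emph{balanced} if $X_B=r^2\ka_B^{-1}Y_B$. For a balanced ball, the right-hand side of \eqref{loc} equals $CX_BY_B^{1/2}$, with no dependence on $\ka_B$.

If $R(x)\ne0$, then $X_B>r^2\ka_B^{-1}Y_B$ for small balls centered at $x$. Suppose that, for some $x$, this inequality still holds at $r=1$. That ball contains a period cell and has $\ka_B\le C$, so \eqref{loc} gives $\int\ka^2|R|^3\le C(\int\ka|R|^2)^{3/2}$.

Otherwise, by continuity in $r$, each $x\in[0,1]^2$ with $R(x)\ne0$ is the center of a balanced ball. By Besicovitch's theorem, countably many of these balls cover all such points, with bounded overlap. They lie in $[-1,2]^2$. Summing \eqref{loc} over them gives
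\[
\int\ka^2|R|^3\le C\sum_BX_BY_B^{1/2}\le C\int\ka|R|^2\Big(\int\ka^2|\n R|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Bounds on the strain and the acceleration}

The next lemma holds for any force $G$, with constants depending only on $p$ and on a bound for $\|\n\ell\|_2$. For a vector field $g$, put $\cL g:=\pa_tg+\pa_j(u_jg)$. Then $\cL(\rho y)=\rho D_ty$.

\begin{lemma}\label{L:hoff}
There is a quantity $\widetilde X$, comparable to $1+X$, such that
\begin{equation}\label{H1}
\widetilde X'+\frac14Y\le C\widetilde X^2+C\int\rho|G|^2 .
\end{equation}
Moreover,
\begin{equation}\label{H2}
\cL(\n\cdot\Sigma)=\n\cdot\big(2\sqrt\rho\,D^0\dot u+\Gamma\big),\qquad\text{where}\quad \int\ka|\Gamma|^2\le C(1+X+Y)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Test $\rho z=\n\cdot\Sigma$ with $\dot u=z+G$:
\[
Y+\int\rho z\cdot G=-\int S:\n\dot u+\int p\,\n\cdot\dot u .
\]
We have $\n\dot u=D_t\n u+(\n u)^2$, and the continuity equation gives
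\[
\int S:D_t\n u=X'-\frac12\int\sqrt\rho\,|D^0u|^2\,\n\cdot u,\qquad
\int p\,D_t\n\cdot u=\ddt\int p\,\n\cdot u+\int(\rho p'-p)(\n\cdot u)^2 .
\]
Let $\widetilde X:=X-\int p\,\n\cdot u+C_0$. By \eqref{cz}, $|\int p\,\n\cdot u|\le CX^{1/2}$, so $\widetilde X$ is comparable to $1+X$ if $C_0$ is large. Using Young's inequality in the form
\[
(|p|+\rho p')|\n u|^2\le\sqrt\rho\,|\n u|^3+\rho^{-1}(|p|+\rho p')^3,
\]
we arrive at
\[
\widetilde X'+\frac12Y\le C\int\sqrt\rho\,|\n u|^3+C+C\int\rho|G|^2 .
\]
By \eqref{cz}, \eqref{PR} and Lemma \ref{L:GN},
\[
\int\sqrt\rho\,|\n u|^3\le C\int\ka^2|S|^3\le C+C\int\ka^2|R|^3\le C(1+X)(1+X+Y)^{1/2}.
\]
This proves \eqref{H1}.

For any matrix field $\Sigma$, a direct computation gives
\[
\cL(\n\cdot\Sigma)=\n\cdot\big(D_t\Sigma+\Sigma\,\n\cdot u-\Sigma\,\n u^{\mathsf T}\big).
\]
Here $D_tS=2\sqrt\rho\,D^0\dot u+O(\sqrt\rho\,|\n u|^2)$ and $D_tp=-\rho p'\n\cdot u$. So the identity in \eqref{H2} holds with
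\[
|\Gamma|\le C\sqrt\rho\,|\n u|^2+C(|p|+\rho p')|\n u| .
\]
Thus $\int\ka|\Gamma|^2\le C(1+\|\n u\|_5^4)$, and \eqref{Lq} completes the proof.
\end{proof}

\begin{proposition}\label{P:vel}
For $1<r<2$ and $t<T^*$,
\[
X(t)+Y(t)+\|u(t)\|_{W^{2,r}}\le C,\qquad \int_0^t\|z\|_5^2\,{\rm d}s\le C(1+t).
\]
\end{proposition}

\begin{proof}
We use the uniform Gr\"onwall lemma: if $y\ge1$, $y'\le Cy^2$, and the integrals of $y$ over intervals of length at most one are bounded, then $y$ is bounded. By \eqref{basic} and \eqref{H1}, it applies to $\widetilde X$. Integrating \eqref{H1} then bounds the integrals of $Y$ over such intervals.

Next apply $\cL$ to $\rho z=\n\cdot\Sigma$ and test with $z$. Since $\dot u=z+F_\e$, \eqref{H2} gives
\[
\frac12Y'+2\|D^0z\|_{2,1/2}^2=-\int\big(2\sqrt\rho\,D^0F_\e+\Gamma\big):\n z\le C(1+Y)\|\n z\|_{2,1/2}.
\]
By \eqref{cz}, $Y'+\|D^0z\|_{2,1/2}^2\le C(1+Y)^2$. Hence $Y$ is bounded and $\int_0^t\|D^0z\|_{2,1/2}^2\le C(1+t)$. Lemma \ref{L:w}(iii) now gives the bound on $z$.

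Finally, $\ka\,\n\cdot S=\sqrt\rho\,z+a\n\ell$. By \eqref{cz}, \eqref{Lq} and H\"older's inequality,
\[
\|\n^2u\|_r\le C\|\n(\ka S)\|_r\le C\big\||\ka S|\,|\n\ell|\big\|_r+C\|\sqrt\rho\,z+a\n\ell\|_r\le C .
\]
The mean of $u$ is bounded by Lemma \ref{L:w}(iii).
\end{proof}

\section{Pointwise density bounds and global regularity}\label{S4}

\subsection{Growth of the density gradient}

Define
\[
W:=\|\n\ka\|_{4,1},\qquad N:=\log(e+W^4).
\]

\begin{lemma}\label{L:grad}
We have
\begin{equation}\label{D2u}
\|\ka\n^2u\|_{4,1}\le C\big(\|\ka S\|_\infty+\|a\|_\infty\big)W+C\|z\|_5
\end{equation}
and
\begin{equation}\label{Nprime}
N'\le C\big(\|\ka S\|_\infty+\|a\|_\infty+\|z\|_5\big).
\end{equation}
\end{lemma}

\begin{proof}
We apply \eqref{cz} twice, first with $\beta=-1$ and then with $\beta=-3$:
\[
\|\ka\n^2u\|_{4,1}\le C\|\ka\n(\ka S)\|_{4,1}\le C\|\ka S\|_\infty W+C\|\ka^2\,\n\cdot S\|_{4,1}.
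\]
Now $\ka^2\,\n\cdot S=z+\ka^2\n p=z-2a\n\ka$, and $\|z\|_{4,1}\le C\|z\|_5$. This proves \eqref{D2u}.

The continuity equation reads $D_t\ka=\frac12\ka\,\n\cdot u$. Hence
\[
D_t\n\ka=\frac12\ka\,\n(\n\cdot u)+\frac12(\n\cdot u)\n\ka-\n u^{\mathsf T}\n\ka .
\]
In the scalar product with $\n\ka$, the rotation drops out and the dilation cancels:
\[
\n\ka\cdot D_t\n\ka=\frac12\ka\,\n\ka\cdot\n(\n\cdot u)-\n\ka\cdot D^0u\,\n\ka .
\]
Multiplying by $4\rho|\n\ka|^2$ and integrating, we get
\[
(W^4)'\le C\|\ka S\|_\infty W^4+C\|\ka\n^2u\|_{4,1}W^3 .
\]
Insert \eqref{D2u} and divide by $e+W^4$ to obtain \eqref{Nprime}.
\end{proof}

\subsection{Control of the strain by the dissipation}

We recall the logarithmic inequality of \cite{BG,BW} in the form that we need. For $\Lambda\ge1$, split the integral in $|g(x)-\bar g|\le C\int|\n g(y)|\,|x-y|^{-1}{\rm d}y$ at $|x-y|=e^{-3\Lambda}$. This gives
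\[
\|g-\bar g\|_\infty\le C\Lambda^{1/2}\|\n g\|_2+Ce^{-\Lambda}\|\n g\|_3 .
\]
Let $g$ be one of the functions $\ell$, $b$, $\max\{\ka,1\}^{k+1/2}$, or an entry of $P$. By H\"older's inequality and \eqref{PR}, $\|\n g\|_3\le CW\le Ce^{N/4}$. For these functions we therefore have
\begin{equation}\label{log}
\|g-\bar g\|_\infty\le C\Lambda^{1/2}\|\n g\|_2+Ce^{-\Lambda/2}\qquad\text{whenever }\Lambda\ge N .
\end{equation}

Put $\chi:=0$ if \eqref{PP} holds, and $\chi:=1$ otherwise. The following lemma is the main step of the proof.

\begin{lemma}\label{L:strain}
If $\|\n\ell\|_2$ and $X$ are bounded, then
\[
\|\ka S\|_\infty+\|a\|_\infty\le C\big(1+(\chi+\Db)N+\|z\|_5^2\big).
\]
\end{lemma}

\begin{proof}
Let $Q:=1+\Db N$ and $K:=\|\ka\|_\infty$. Since $\int\rho=1$, we have $K\ge1$.

\medskip\noindent\emph{Step 1: the minimum of the density.}
By \eqref{P}, $a$ is comparable to $\ka^{2k+1}$ where $\rho\le1$, and $a\le A$ where $\rho\ge1$. Thus $g:=\max\{\ka,1\}^{k+1/2}$ satisfies $\|\n g\|_2^2\le C\Db$ and $\bar g\le C$. By \eqref{log} with $\Lambda=N$,
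\begin{equation}\label{K}
K^{2k+1}\le CQ,\qquad \|a\|_\infty\le CQ,\qquad K^2\le CQ .
\end{equation}
The last bound uses $k\ge\frac12$.

\medskip\noindent\emph{Step 2: the part of the stress generated by the pressure.}
We have
\[
|\n p|^2=(\rho p')^2|\n\ell|^2=\frac{\rho p'}{\ka}\,a|\n\ell|^2 .
\]
Where $\rho\le1$, the factor $\rho p'/\ka$ is at most $A\ka^{2k-1}\le AK^{2k-1}$. Where $\rho\ge1$, it is at most $A$ if \eqref{PP} holds, and in any case $|\n p|\le A|\n\ell|$ there. By \eqref{PR},
\[
\|\n P\|_2^2\le CK^{2k-1}\Db+C\chi .
\]
Since $\bar P=0$, \eqref{log} gives $\|P\|_\infty\le CK^{k-1/2}Q^{1/2}+C\chi N^{1/2}$. Hence, by \eqref{K},
\[
\|\ka P\|_\infty\le CK^{k+1/2}Q^{1/2}+C\chi KN^{1/2}\le CQ+C\chi N .
\]

\medskip\noindent\emph{Step 3: the remaining part.}
By \eqref{cz} and \eqref{PR},
\[
\|R\|_\infty\le C\|R\|_1+C\|\n R\|_3\le C+C\|\rho z\|_3\le C(1+\|z\|_5).
\]
Therefore $\|\ka R\|_\infty\le K^2+\|R\|_\infty^2\le C(Q+\|z\|_5^2)$.
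\end{proof}

\begin{proposition}\label{P:N}
We have $N(t)\le Ce^{Ct}$ on $[0,T^*)$. If \eqref{PP} holds, then
\begin{equation}\label{lin}
N(t)\le C(1+t).
\end{equation}
For every finite $T\le T^*$,
\begin{equation}\label{sub}
\sup_{t<T}\big(\|\ell\|_\infty+\|\n\ell\|_4+\|u\|_\infty\big)+\int_0^T\|u\|_{W^{2,4}}^2\,{\rm d}t<\infty .
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{L:grad} and \ref{L:strain},
\begin{equation}\label{osg}
N'\le C(\chi+\Db)N+C\big(1+\|z\|_5^2\big).
\end{equation}
The bounds on $N$ follow from Gr\"onwall's lemma, \eqref{basic} and Proposition \ref{P:vel}.

On $[0,T)$, \eqref{log} now bounds $\|\ell\|_\infty$, so the bound on $W$ controls $\|\n\ell\|_4$. The bound on $\|u\|_\infty$ comes from \eqref{Lq} and Lemma \ref{L:w}(iii). Moreover $\|P\|_\infty\le C\|\n p\|_4$ is bounded, and $\|R\|_\infty\le C(1+\|z\|_5)$. Thus \eqref{D2u} gives $\|\n^2u\|_4\le C_T(1+\|z\|_5)$.
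\end{proof}

\subsection{Completion of the proof of Theorem \ref{T1}}

Suppose that $T^*<\infty$. In this subsection constants may depend on the bound \eqref{sub} with $T=T^*$, which also gives $\n u\in L^2(0,T^*;L^\infty)$. By \eqref{CR}, the fluid equations can be written as
\begin{gather*}
\pa_t\ell+u\cdot\n\ell=-\n\cdot u,\\
\pa_tu+u\cdot\n u-\n\cdot(\ka\n u)=-(\n u+2D^0u)\n\ka-\n\pi'(\rho)+G .
\end{gather*}
Fix $s\ge3$ and put $Z:=\|\ell\|_{H^s}^2+\|u\|_{H^s}^2$. Since $\ell$ is bounded, Moser's estimate gives
\[
\|\n\ka\|_{H^{s-1}}+\|\n\pi'(\rho)\|_{H^{s-1}}\le CZ^{1/2}.
\]
For $|\alpha|+|\alpha'|=n\ge1$, we interpolate with the parameter $|\alpha|/n$ by the Gagliardo--Nirenberg inequality:
\[
\|\pa^\alpha y\,\pa^{\alpha'}V\|_2\le C\big(\|y\|_4\|V\|_{W^{n,4}}+\|y\|_{H^n}\|V\|_\infty\big).
\]
This also holds trivially for $n=0$. We use it with $V=\n u$ and $y=\n\ell$ or $y=\n\ka$, for $n\le s-1$. For $|\alpha|\le s$, it bounds the $L^2$ norms of $[\pa^\alpha,u]\cdot\n\ell$ and $[\pa^\alpha,\ka]\n u$, as well as the $H^{s-1}$ norm of $(\n u+2D^0u)\n\ka$, by a multiple of
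\[
\Pi:=\|\n u\|_{W^{s-1,4}}+\|\n u\|_\infty Z^{1/2}.
\]
The $H^s$ energy estimate therefore reads
\[
Z'+c\|\n u\|_{H^s}^2\le C\|\n u\|_\infty Z+C\big(\Pi+Z^{1/2}+\|G\|_{H^{s-1}}\big)\big(Z^{1/2}+\|\n u\|_{H^s}\big).
\]
For every $\delta>0$ we have $\|\n u\|_{W^{s-1,4}}\le\delta\|\n u\|_{H^s}+C_\delta Z^{1/2}$. Hence
\begin{equation}\label{Hs}
Z'+\frac c2\|\n u\|_{H^s}^2\le C\big(1+\|\n u\|_\infty^2\big)Z+C\|G\|_{H^{s-1}}^2 .
\end{equation}
As $G=F_\e$ is bounded in every $C^j$, the quantity $Z$ is bounded for every $s$.

The kinetic equation is linear in $f$. Its coefficients $\rho_\e$ and $(\rho u)_\e$ are bounded in every $C^j$, and $\rho_\e$ is bounded below. We estimate $\|f\|_{H^s_{c(t)}}$ with $c(t)=c+L(T^*-t)$. The commutators with $\rho_\e v\cdot\n_v$ lose one factor $\langle v\rangle$, which is absorbed by the decrease of the weight if $L$ is large. The commutators with $\sigma\rho_\e\Delta_v$ are absorbed by the diffusion after one integration by parts in $v$. All other terms are bounded by the square of the norm. So every $\|f\|_{H^s_c}$ is bounded on $[0,T^*)$. This contradicts the maximality of $T^*$ and proves Theorem \ref{T1}. \qed

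\section{Exponential relaxation}\label{S5}

We now assume \eqref{PP}. System \eqref{avg} is Galilean invariant, so we may take $v_\infty=0$. Then the momenta $v_*:=\iint vf$ and $m_*:=\int\rho u$ satisfy $v_*+m_*=0$.

\subsection{Coercivity of the dissipation}

Let $J_0:=\sigma\n_vf+vf$ and $I:=\iint|J_0|^2/f$.

\begin{lemma}\label{L:coer}
We have $\displaystyle\int\rho|u|^2+\|\ue\|_\infty^2+I+\int\pi(\rho)\le C\cD$.
\end{lemma}

\begin{proof}
The first three terms are treated as in \cite[Section 2.3]{CS}. By Lemma \ref{L:w}(iii),
\[
\int\rho|u-m_*|^2\le\int\rho|u-\bar u|^2\le C\Dv .
\]
Since $\ue-m_*=(\rho(u-m_*))_\e/\rho_\e$, also $\|\ue-m_*\|_\infty^2\le C\Dv$. Furthermore,
\[
-2m_*=v_*-m_*=\iint J+\iint(\ue-m_*)f,
\]
so $|m_*|^2\le C\cD$. This bounds the first two terms. The third follows from $J_0=J+\ue f$.

For the potential energy, Lemma \ref{L:b} gives
\[
\|\sqrt\rho-b\|_2\le\|\sqrt\rho\|_4|\{\rho>4\}|^{1/4}\le C\Db^{1/2},
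\]
and so $\|\sqrt\rho-\bar b\|_2\le C\Db^{1/2}$. As $\|\sqrt\rho\|_2=1$, it follows that $|\bar b-1|\le C\Db^{1/2}$, and then $\|b-1\|_4\le C\Db^{1/2}$. The set $E:=\{\rho\notin[\frac14,4]\}$ thus has measure at most $C\Db^2$. Outside $E$ we have $\pi(\rho)\le C(b-1)^2$. Therefore
\[
\int\pi(\rho)\le C\|b-1\|_2^2+\|\pi(\rho)\|_2|E|^{1/2}\le C\Db .\qedhere
\]
\end{proof}

\subsection{Decay of the kinetic entropy}

\begin{lemma}\label{L:mix}
There is $\tau_0>0$ such that, for all $t\ge0$ and $s\ge t+\tau_0$,
\[
H(s)\le\frac12H(t)+C\int_t^s\cD+C\cD(s).
\]
\end{lemma}

\begin{proof}
If $\sigma=0$, then $H=\frac12I\le C\cD$. Let $\sigma>0$, and put $\rho_f:=\int f\,{\rm d}v$. By the Gaussian logarithmic Sobolev inequality in $v$,
\begin{equation}\label{split}
H\le\sigma\int\rho_f\log\rho_f+\frac12I .
\end{equation}

We need the following form of the hypercontractivity of the heat semigroup on the torus \cite{Wei}: there is $\vartheta_0$ such that
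\begin{equation}\label{hyp}
\|e^{\vartheta\Delta}\psi\|_4\le\|\psi\|_2\qquad\text{for }\vartheta\ge\vartheta_0 .
\end{equation}
Indeed, for large $\vartheta$ the mean-zero function $\phi:=e^{\vartheta\Delta}(\psi-\bar\psi)$ satisfies $\|\phi\|_\infty\le\frac12\|\psi-\bar\psi\|_2$. Expanding the fourth power, we get $\int(\bar\psi+\phi)^4\le(\bar\psi^2+4\|\phi\|_\infty^2)^2\le\|\psi\|_2^4$.

Write the kinetic equation as
\[
\pa_tf+v\cdot\n f=\n_v\cdot J_0+\n_v\cdot(f\xi),\qquad f\xi:=\rho_\e J-J_0 .
\]
By Lemma \ref{L:coer}, $\iint f|\xi|^2\le C\cD$. Let $g(x)>0$ be a smooth probability density. For $t\le r\le s$, define
\[
h(r,x,v):=\big(e^{\vartheta(s-r)\Delta}\sqrt g\big)\big(x+(1-e^{r-s})v\big),\qquad \vartheta(\tau):=\sigma\int_0^\tau(1-e^{-\tau'})^2\,{\rm d}\tau' .
\]
Then $h(s)=\sqrt g$ and $(\pa_r+v\cdot\n+\sigma\Delta_v-v\cdot\n_v)h=0$. Consequently,
\[
\frac{\rm d}{{\rm d}r}\iint f\log h=-\iint f\big(\sigma|\n_v\log h|^2+\xi\cdot\n_v\log h\big)\le\frac1{4\sigma}\iint f|\xi|^2\le C\cD .
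\]
Choose $\tau_0$ with $\vartheta(\tau_0)\ge\vartheta_0$. By \eqref{hyp}, $\iint h(t)^4\mu\le1$. The entropy inequality then gives $4\iint f(t)\log h(t)\le H(t)/\sigma$. Integrating in $r$, we obtain
\[
\frac12\int\rho_f(s)\log g\le\frac{H(t)}{4\sigma}+C\int_t^s\cD .
\]
Take $g=(\rho_f(s)+\delta)/(1+\delta)$, let $\delta\to0$, and use \eqref{split} together with Lemma \ref{L:coer}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T2}}

Let $\tau:=\tau_0+1$.

\medskip\noindent\emph{Step 1: the free energy is integrable.}
By Lemmas \ref{L:coer} and \ref{L:mix}, for $s\in[t+\tau_0,t+\tau]$,
\[
\cE(s)\le\frac12\cE(t)+C\int_t^{t+\tau}\cD+C\cD(s).
\]
Average in $s$ and use the monotonicity of $\cE$. This gives $\cE(t+\tau)\le\frac12\cE(t)+C\int_t^{t+\tau}\cD$. Summing over $t\in\tau\mathbb N$ and using \eqref{basic}, we find $\int_0^\infty\cE\,{\rm d}t<\infty$.

\medskip\noindent\emph{Step 2: good times.}
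Since $\cE+\Db$ is integrable, there are $t_j\to\infty$ with $t_j(\cE+\Db)(t_j)\to0$. By \eqref{lin}, we may use \eqref{log} with $\Lambda=C(1+t)$ for a large constant $C$. At each time there is a point where $\rho=1$, so
\begin{align}
\|b-1\|_\infty^2&\le C(1+t)\Db+Ce^{-t},\label{binf}\\
\|\ell\|_\infty^2&\le C(1+t)\cE_\eta+Ce^{-t}.\label{linf}
\end{align}
By \eqref{binf}, $\rho(t_j)\to1$ uniformly. Whenever $\frac12\le\rho\le2$, we have $\|\n\ell\|_2^2\le C\Db$. Hence $t_j\cE_\eta(t_j)\to0$.

\medskip\noindent\emph{Step 3: the density stays close to one.}
Suppose that $\frac12\le\rho\le2$ on $[t,t+\tau]$. On this interval $\cE_\eta\le(1+\eta)H+C\cD$, by Lemma \ref{L:coer}, while $(1+\eta)H\le\cE_\eta$ always holds. The argument of Step 1 and \eqref{comb} give
\[
\cE_\eta(t+\tau)\le\frac12\cE_\eta(t)+C\int_t^{t+\tau}\cD\le\frac12\cE_\eta(t)+C\big(\cE_\eta(t)-\cE_\eta(t+\tau)\big).
\]
So $\cE_\eta(t+\tau)\le\theta\cE_\eta(t)$ with a fixed $\theta<1$. It follows that
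\[
\cE_\eta(t)\le Ce^{-\omega(t-t_j)}\cE_\eta(t_j)
\]
for as long after $t_j$ as $\frac12\le\rho\le2$, with $C$ and $\omega>0$ independent of $j$. During that time, \eqref{linf} yields
\[
\|\ell(t)\|_\infty^2\le C(1+t_j)\cE_\eta(t_j)+Ce^{-t_j}.
\]
For large $j$ the right-hand side is less than $(\frac12\log2)^2$. By continuity, $\frac12\le\rho\le2$ on all of $[t_j,\infty)$.

Together with \eqref{sub}, this gives the uniform bounds on the density. It also shows that $\cE_\eta$ decays exponentially, and hence so do $H$, $\|u\|_2$, $\|\n\rho\|_2$ and, by \eqref{linf}, $\|\rho-1\|_\infty$. Finally, given $q\ge2$, choose $r<2$ with $\frac1r<\frac12+\frac1q$. Interpolating between $L^2$ and the uniform $W^{2,r}$ bound of Proposition \ref{P:vel} gives the decay of $\|u\|_{W^{1,q}}$. \qed

\section{The pointwise Brinkman force}\label{S6}

We prove Theorem \ref{T3}. Consider the maximal solution of \eqref{ptw}, and suppose that $T^*<\infty$. All time integrals are over $(0,T^*)$, and constants may depend on $T^*$. We keep the notation of Sections \ref{S2}--\ref{S4}, now with $F=\int(v-u)f\,{\rm d}v$ and $G=F/\rho$. The new difficulty is that the force is not smooth. We must first recover the BD bound without the weighted estimates.

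\subsection{Energy and moments}

The kinetic equation gives
\begin{equation}\label{kin2}
\ddt\frac12\iint|v|^2f+\iint|v-u|^2f=2\sigma-\int u\cdot F,\qquad 0\le f\le e^{2t}\|f_0\|_\infty .
\end{equation}
Adding \eqref{en}, we see that $\int\rho|u|^2$ and $\int\pi(\rho)$ are bounded and that $X\in L^1_t$. By \eqref{P}, $\pi(r)\ge cr^{-k}$ for $r\le\frac12$. Since $k\ge\frac52$, it follows that $\ka\in L^\infty_tL^5_x$. By \eqref{CR}, the unweighted Calder\'on--Zygmund estimate and H\"older's inequality,
\[
\|\n u\|_{5/3}\le C\|D^0u\|_{5/3}\le C\|\ka\|_5^{1/2}X^{1/2},\qquad \|u\|_1\le\|\ka\|_2\|\sqrt\rho\,u\|_2 .
\]
Hence $\n u\in L^2_tL^{5/3}_x$ and $u\in L^2_tL^{10}_x$.

Let $m_j:=\int\langle v\rangle^jf\,{\rm d}v$ and $M_j:=\int m_j$. Since $f$ is bounded, $m_i\le Cm_j^{(i+2)/(j+2)}$ for $0\le i\le j$. Therefore
\begin{equation}\label{mom}
M_j'\le CM_j+C\int|u|\,m_{j-1}\le CM_j+C\|u\|_{j+2}M_j^{\frac{j+1}{j+2}} .
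\end{equation}
Taking $j=8$ shows that $M_8$ is bounded. Thus $\rho_f=m_0\in L^\infty_tL^5_x$.

\subsection{The Bresch--Desjardins estimate}

The sum of \eqref{bd} and \eqref{kin2} contains the term $\int F\cdot(w-u)=-2\int F\cdot\n\ka$. We remove the derivative from $\ka$ by using the two continuity equations:
\[
\ddt\int\rho_f\ka=\int F\cdot\n\ka+\frac12\int\rho_f\ka\,\n\cdot u .
\]
The resulting correction to the entropy is nonnegative, and we obtain
\[
\ddt\Big[\frac12\iint|v|^2f+\int\Big(\frac12\rho|w|^2+\pi(\rho)+2\rho_f\ka\Big)\Big]+\Db
\le2\sigma+C\|\rho_f\|_5\|\ka\|_5\|\n u\|_{5/3}.
\]
The right-hand side is integrable. So $\n\ell\in L^\infty_tL^2_x$ and $\Db\in L^1_t$, and Lemmas \ref{L:w}, \ref{L:hoff} and \ref{L:grad} are available.

\subsection{Completion of the proof of Theorem \ref{T3}}

By Lemma \ref{L:w}(iii), $u\in L^2_tL^q_x$ for every $q<\infty$. By \eqref{mom}, all $M_j$ are bounded, so $m_j\in L^\infty_tL^q_x$ for all $j$ and $q<\infty$. Thus $F\in L^2_tL^q_x$ and $\int\rho|G|^2\in L^1_t$. Now \eqref{H1} gives $X\in L^\infty_t$ and $Y\in L^1_t$. In particular $u$, $F$, $G$ and
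\[
\Theta:=\int(v-u)\otimes(v-u)f\,{\rm d}v
\]
belong to $L^\infty_tL^q_x$ for every $q<\infty$.

We have no bound on $\n G$, so we estimate $\dot u$ instead of $z$. Let $\widehat Y:=\int\rho|\dot u|^2$, and note that $1+\widehat Y$ is comparable to $1+Y$. Integrating the kinetic equation against $v-u$ gives
\[
\cL F=-\n\cdot\Theta-\rho_f\dot u-(F\cdot\n)u-F .
\]
Apply $\cL$ to $\rho\dot u=\n\cdot\Sigma+F$ and test with $\dot u$. The term $-\int\rho_f|\dot u|^2$ has a good sign. By \eqref{H2} and \eqref{Lq},
\begin{align*}
\frac12\widehat Y'+2\|D^0\dot u\|_{2,1/2}^2&\le\int(|\Gamma|+|\Theta|)|\n\dot u|+\int|F|(1+|\n u|)|\dot u|\\
&\le C(1+\widehat Y)\big(1+\|\n\dot u\|_{2,1/2}\big).
\end{align*}
Using \eqref{cz}, we get $\widehat Y'+\|D^0\dot u\|_{2,1/2}^2\le C(1+\widehat Y)^2$. As $\widehat Y\in L^1_t$, we conclude that $\widehat Y$ is bounded and that $\dot u\in L^2_tL^5_x$. Hence $Y$ is bounded and $z\in L^2_tL^5_x$.

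Lemma \ref{L:strain} now applies, and \eqref{osg} holds. The proof of Proposition \ref{P:N} gives \eqref{sub}, and therefore also \eqref{Hs}.

It remains to propagate higher regularity. For $s\ge2$ and $c>0$ we have
\begin{equation}\label{fs}
\ddt\|f\|_{H^s_c}^2\le C\big(1+\|u\|_{W^{s,4}}\big)\|f\|_{H^s_c}^2 .
\end{equation}
Indeed, the only commutators involving $u$ are $\pa_x^{\alpha'}u\cdot\n_v\pa^{\alpha-\alpha'}f$ with $1\le|\alpha'|\le|\alpha|\le s$. If $|\alpha'|=1$, we use $\|\n u\|_\infty\le C\|u\|_{W^{2,4}}$. If $|\alpha'|\ge2$, at most $s-1$ derivatives fall on $f$, and we estimate the two factors in $L^4_x$ and in weighted $L^4_xL^2_v$, using $H^1(\T^2)\subset L^4(\T^2)$.

By \eqref{sub} and \eqref{fs}, $\|f\|_{H^2_c}$ is bounded for every $c$. In particular $F$ is bounded. Suppose that $s\ge3$ and that $\|f\|_{H^{s-1}_c}$ is bounded. Moser's estimates then give $\|G\|_{H^{s-1}}\le C(1+Z^{1/2})$. By \eqref{Hs}, $Z$ is bounded and $u\in L^2_tH^{s+1}_x\subset L^2_tW^{s,4}_x$. By \eqref{fs}, $\|f\|_{H^s_c}$ is bounded. By induction all the norms stay bounded on $[0,T^*)$, which contradicts the maximality of $T^*$. \qed

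\end{document}
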